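\documentclass[reqno,11pt]{amsart}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\let\eps=\varepsilon
\def\dlin{d^{lin}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\JJ}{\mathcal{J}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\df}{def}

\begin{document}

\title{The Brown-Erd\H{o}s-S\'os conjecture above linear density $11/21$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Brown-Erd\H{o}s-S\'os conjecture predicts that a large linear triple system of positive linear density has $k$ edges on at most $k+3$ vertices. We prove this for all $k$ at every density above $11/21$, the previous bound being $2/3$. We also prove the two-colour Ramsey version of the conjecture for triple systems. For $k=4$ we lower the density from $4/9$ to $1/3$, settle the three-colour version, and show that $1/3$ is the exact threshold for finding $\Omega(n^3)$ such configurations.
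\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{$(k+3,k)$-configuration} in a $3$-uniform hypergraph (a $3$-graph) is a set of $k$ edges that together cover at most $k+3$ vertices. Brown, Erd\H{o}s and S\'os~\cite{BES} conjectured in 1973 that, for fixed $k\geq3$, an $n$-vertex $3$-graph with no such configuration has $o(n^2)$ edges. Ruzsa and Szemer\'edi~\cite{RS} settled $k=3$, and all further cases are open.

It suffices to treat \emph{linear} $3$-graphs, in which no pair of vertices lies in two edges. The \emph{linear density} of such a $3$-graph $\HH$ on $n$ vertices is $\dlin(\HH)=3e(\HH)/\binom n2$, and the conjecture takes the following form.

\begin{conj}\label{conj:bes}
Let $k\geq4$ and $\delta>0$. Every sufficiently large linear $3$-graph $\HH$ with $\dlin(\HH)\geq\delta$ contains a $(k+3,k)$-configuration.
\end{conj}

Santos and Tyomkyn~\cite{SaT} proved this for $\delta>4/5$ and all $k$. Gishboliner and Solymosi~\cite{GS} improved the condition to $\delta>\frac{2(k-2)}{3(k-1)}$, which is $4/9$ for $k=4$ and tends to $2/3$ as $k$ grows. Our main result brings the bound for all $k$ down to $11/21<0.524$.

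\begin{thm}\label{thm:main}
For every $k\geq4$ and $\eps>0$ there is $n_0$ such that every linear $3$-graph $\HH$ on $n\geq n_0$ vertices with $\dlin(\HH)\geq 11/21+\eps$ contains a $(k+3,k)$-configuration.
\end{thm}

Conlon and Nenadov proposed a Ramsey version of the conjecture, in which the edges of a Steiner system are coloured with a fixed number of colours. Shapira and Tyomkyn~\cite{ShT} proved it when the uniformity is large in terms of the number of colours, and for two colours in uniformity at least $4$. They pointed out two open cases for triple systems: two colours with $k$ arbitrary, and three colours with $k=4$. We resolve both.

\begin{thm}\label{thm:ramsey}
\begin{enumerate}[(i)]
\item For every $k\geq4$, every $2$-colouring of the edges of a sufficiently large Steiner triple system contains a monochromatic $(k+3,k)$-configuration.
\item Every $3$-colouring of the edges of a sufficiently large Steiner triple system contains a monochromatic $(7,4)$-configuration.
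\end{enumerate}
\end{thm}

A linear $3$-graph has $O(n^3)$ $(7,4)$-configurations. We determine exactly which densities force this order of magnitude.

\begin{thm}\label{thm:four}
\begin{enumerate}[(i)]
\item For every $\eps>0$ there is $\gamma>0$ such that, for large $n$, every linear $3$-graph $\HH$ on $n$ vertices with $\dlin(\HH)\geq1/3+\eps$ contains at least $\gamma n^3$ $(7,4)$-configurations.
\item For every $\gamma>0$ and large $n$ there is a linear $3$-graph $\HH$ on $n$ vertices with $\dlin(\HH)\geq1/3-\gamma$ and at most $\gamma n^3$ $(7,4)$-configurations.
\end{enumerate}
\end{thm}

In contrast, the triangle removal lemma gives $\Omega(n^3)$ $(6,3)$-configurations at every positive density. For $k=5$ we obtain a bound below $1/2$ (Proposition~\ref{prop:five}), so the bound of~\cite{GS} is improved for every $k\geq4$.

We work with pairs consisting of an edge and a vertex outside it, grouped into \emph{orbits}. Orbits are relatives of the components of the bow-tie graph used in~\cite{ShT,KL,SaT}, and of the components of the link of an edge used in~\cite{GS}. The moves defining them resemble the elementary automorphisms of the free Steiner loop on three generators~\cite{GRRS}. The idea of stacking many dense pieces on one edge comes from~\cite{ShT}. The new ingredient is a way of joining different orbits by adding three edges at once, while two spare edges are held back so that the value $k$ is not skipped.

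\section{Preliminaries}
\label{sec:pre}

Let $\HH$ be a linear $3$-graph on $n$ vertices. A pair of vertices is \emph{covered} if it lies in an edge, and the covered pairs form the \emph{underlying graph} of $\HH$. We count four kinds of objects.
\begin{itemize}
\item A \emph{flag} is a pair $(e,v)$ of an edge $e$ and a vertex $v\notin e$.
\item A \emph{bow-tie} is a pair of intersecting edges.
\item A \emph{triangle} $\tau$ consists of edges $e_x=\{x',y,z\}$, $e_y=\{x,y',z\}$, $e_z=\{x,y,z'\}$ on six vertices. Its \emph{inner} vertices are $x,y,z$, and its \emph{outer triple} is $O(\tau)=\{x',y',z'\}$. The pairs inside $O(\tau)$ are its \emph{outer pairs}, and $xx',yy',zz'$ are its \emph{diagonals}.
\item A \emph{sail} is a flag $(e,v)$ such that $vx$ is covered for all $x\in e$. Its edges are $e$ and the three edges joining $v$ to $e$.
\end{itemize}
Their numbers are denoted by $I$, $B$, $T$ and $S$, respectively. We have $I=e(\HH)(n-3)$, and by convexity
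\begin{equation}\label{eq:convex}
B=\sum_v\binom{d_\HH(v)}2\geq\frac34\,\dlin(\HH)\,I-O(n^2).
\end{equation}

Subgraphs of $\HH$ may have isolated vertices. The \emph{deficiency} of a subgraph $F$ is $\df(F)=|V(F)|-e(F)$, so a flag is a subgraph of deficiency $3$. An integer $m$ is \emph{attained} if some subgraph with $m$ edges has deficiency at most $3$. In that case $\HH$ contains an $(m+3,m)$-configuration.

We enlarge a subgraph $F$ by two kinds of steps, neither of which increases the deficiency. A \emph{short step} adds an edge with at least two vertices in $F$. A \emph{long step} adds a triangle $\tau$ such that $F$ contains no inner vertex of $\tau$, contains $O(\tau)$, and contains an edge through an outer pair, and such that $O(\tau)$ is not an edge of $\HH$. A subgraph is \emph{built} from $F$ if it arises from $F$ by a sequence of steps. It is \emph{closed} if no short step is possible. We write $\cl(F)$ for the smallest closed subgraph containing $F$. The following observation will be used repeatedly.
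\begin{itemize}
\item[$(*)$] Suppose that $F$ contains $O(\tau)$ and misses exactly $t\leq2$ inner vertices of $\tau$. Then $\tau$ can be added by short steps. If $t\geq1$, this adds $t+1$ edges and so lowers the deficiency.
\end{itemize}
Call a subgraph \emph{tight} if any $m\geq2$ of its edges cover at least $m+3$ vertices.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(i)]
\item If $F$ is built from a flag and $\df(F)=3$, then $F$ is tight.
\item If $\df(F)\leq2$ and $e(F)\geq2$, then $e(F)-1$ and $e(F)-2$ are attained.
\item Let $F$ be built from $(e,v)$, and let $Z$ be a subgraph with $\df(Z)\leq2$ that contains $e$ but not $v$. Then $\df(Z\cup F)\leq3$. Moreover, $\df(Z\cup F)\leq2$ if $\df(F)\leq2$ or if $Z$ and $F$ share a vertex outside $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $m\leq3$ use linearity. For $m\geq4$ we use induction on the number of steps. Every step adds as many vertices as edges, and any $t$ edges of the last step contain at least $t$ of its new vertices. So we are done, unless the $m$ edges are the triangle $\tau$ of the last step and one further edge $f$. These cover at least $7$ vertices, as $f\neq O(\tau)$.

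(ii) We may delete any one edge, and any two if $\df(F)\leq1$. If $\df(F)=2$, then some vertex has degree at most $2$. Delete it together with two edges, including all edges through it.

(iii) Perform the steps starting from $Z+v$. The deficiency starts at $\df(Z)+1$ and never increases. If $Z$ and $F$ share only the vertices of $e$, then $\df(Z\cup F)=\df(Z)+\df(F)-2$. Otherwise consider the first step that reaches a vertex of $Z$ outside $e$. If it is short, the other two vertices of its edge are not both in $e$, so one of them is outside $Z$. The edge is therefore new, and it brings no new vertex. If the step is long, then $(*)$ applies. When $t=0$, the edge through an outer vertex outside $e$ is new. In all cases the deficiency drops.
\end{proof}

A bow-tie $\{e,f\}$ \emph{has} four flags: $(e,v)$ with $v\in f\setminus e$, and $(f,w)$ with $w\in e\setminus f$. The \emph{orbits} are the classes of the smallest equivalence relation on flags under which the four flags of each bow-tie are equivalent. Every bow-tie and every sail belongs to one orbit. So does every triangle, since any two of its three bow-ties share a flag. All flags of an orbit $Q$ have the same closure $\cl(Q)$, and it contains the bow-ties, triangles and sails of $Q$. We call $Q$ \emph{regular} if $\df(\cl(Q))=3$, in which case $\cl(Q)$ is tight.

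\begin{lemma}\label{lem:inner}
If a triangle $\tau$ belongs to a regular orbit, then $O(\tau)$ is not an edge, and $\cl(O(\tau))$ contains no inner vertex of $\tau$.
\end{lemma}

\begin{proof}
The first assertion follows from tightness. For the second, start from the three vertices of $O(\tau)$ and make short steps until an inner vertex first appears. No edge of $\tau$ has been used so far. By $(*)$, adding $\tau$ gives a subgraph of $\cl(\tau)$ of deficiency at most $2$, contradicting tightness.
\end{proof}

For a union of orbits $\XX$, let $I(\XX),B(\XX),T(\XX),S(\XX)$ count the objects belonging to $\XX$, and put
\[
\chi=I-3B+T,\qquad \psi=B-2T+S.
\]
We also evaluate these quantities \emph{in a subgraph} $F$, by counting only the objects whose vertices and edges all lie in $F$. A flag $(e,v)$ is \emph{free} in $F$ if no edge of $F$ joins $v$ to $e$.

\begin{lemma}\label{lem:ear}
Let $g=\{x,y,z\}$ be an edge with $x,y\in V(F)$ and $z\notin V(F)$, and suppose that $F+g$ is tight. When $g$ is added to $F$, the value of $\chi(\XX)$ increases by the number of new flags of $\XX$ that are free in $F+g$, and $\psi(\XX)$ does not decrease.

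Consequently, a regular orbit $Q$ has $\chi(Q)\geq1$, and it has $\psi(Q)\geq1$ if it contains a bow-tie.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph on $V(F)\setminus\{x,y\}$ with an edge $f\setminus g$ for each edge $f$ of $F$ that meets $g$. It has maximum degree at most $2$, and by tightness it has no cycle. The new bow-ties correspond to the edges of $\Gamma$. The new triangles correspond to the vertices of degree $2$, and the new sails to the edges joining two such vertices.

Thus a component of $\Gamma$ with $j\geq1$ edges yields $j$ bow-ties, $j-1$ triangles and $\max\{j-2,0\}$ sails. It also yields $j+1$ flags $(g,v)$ and $j$ flags $(f,z)$. All these objects lie in one orbit. They contribute $0$ to $\chi$, and they contribute $1$ to $\psi$ if $j=1$ and $0$ otherwise. The remaining new flags are exactly the free ones.

For the last assertion, build $\cl(Q)$ from a flag of $Q$ by short steps. Initially $\chi=1$ and $\psi=0$, and the first step, if there is one, has $j=1$.
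\end{proof}

A triangle is \emph{rich} if one of its outer pairs is covered. Let $T^*(Q)$ be the number of rich triangles of $Q$.

\begin{lemma}\label{lem:rich}
Every orbit satisfies $S\leq\max\{1,T^*\}$ and $T\leq3\max\{1,T^*\}$.
\end{lemma}

\begin{proof}
The sails containing a triangle $\tau$ correspond to its covered diagonals. Let $d(\tau)$ be their number. Consider a sail with edges $\{x_1,x_2,x_3\}$ and $\{v,x_i,y_i\}$ for $i=1,2,3$. It contains three triangles $\tau_1,\tau_2,\tau_3$. For $\{i,j,l\}=\{1,2,3\}$, the triangle $\tau_l$ has outer triple $\{x_l,y_i,y_j\}$ and diagonals $vx_l$, $x_iy_j$, $x_jy_i$.

If no $\tau_l$ is rich, then the sail is closed and its orbit has $(T,S)=(3,1)$. Likewise, a triangle that is not rich and lies in no sail is closed, and its orbit has $(T,S)=(1,0)$. So we may assume that every sail of the orbit contains a rich triangle, and that every other triangle lies in a sail. Then $T\leq T^*+2S$, and it remains to show that $S\leq T^*$.

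Let each rich triangle $\tau$ give $1/d(\tau)$ to every sail containing it. If the diagonal $x_iy_j$ of $\tau_l$ is covered, then $\tau_i$ is rich. Hence, in a sail with $t$ rich triangles, each of them has $d(\tau)\leq t$. So every sail receives at least $1$.
\end{proof}

Call a regular orbit \emph{needy} if $T+5S>16$. Call a rich triangle $\tau$ of a regular orbit \emph{strong} if $\cl(\tau)$ has at least two edges outside $\tau\cup\cl(O(\tau))$. The next proof uses the following description.
\begin{itemize}
\item[$(**)$] Suppose that $F$ contains $O(\tau)$ and no inner vertex of $\tau$, and that $O(\tau)$ is not an edge. The triangles of $F\cup\tau$ that are not in $F$ are $\tau$ and one triangle for each outer pair covered in $F$. For an edge $f=\{y',z',u\}$ of $F$, this triangle is $\tau_x=\{e_y,e_z,f\}$. It has inner vertices $x,y',z'$ and outer triple $\{u,y,z\}$. The triangles $\tau_y,\tau_z$ are defined in the same way.
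\end{itemize}

\begin{lemma}\label{lem:strong}
In a needy orbit $Q$, either all rich triangles are strong, or $T\leq8$, $S\leq3$ and at least two rich triangles are strong.
\end{lemma}

\begin{proof}
Suppose that $\tau$ is rich but not strong. Put $R=\cl(O(\tau))$ and $K=\tau\cup R$. By Lemma~\ref{lem:inner}, no triangle of $Q$ lies in the closed subgraph $R$. So the triangles of $Q$ in $K$ are the at most four listed in $(**)$. None of them has a diagonal covered in $K$, and hence $K$ contains no sail of $Q$.

As $Q$ is needy, $\cl(Q)=K+g$ for an edge $g$. It consists of an inner vertex of $\tau$, say $x$, a vertex $w$ of $R$, and a new vertex. In the graph $\Gamma$ associated with $g$ in the proof of Lemma~\ref{lem:ear}, only $y,z,y',z'$ can have degree $2$. If $w\neq x'$, then $y$ and $z$ do not, so $T\leq6$ and $S\leq1$. This is impossible in a needy orbit.

Thus $w=x'$. If exactly $c$ of the pairs $x'y',x'z'$ are covered, then $g$ creates $2+c$ triangles and $1+c$ sails. Hence $T\leq4+2c$ and $S\leq1+c$, which forces $c=2$. The triangles $\tau_y,\tau_z$ therefore exist, and they are rich. The inner vertex $x'$ of $\tau_y$ lies in two edges of $\cl(Q)$ outside $\tau_y$, namely $g$ and the edge through $x'y'$. By Lemma~\ref{lem:inner}, $\tau_y$ is strong. The same holds for $\tau_z$.
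\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:ramsey}(i)}
\label{sec:main}

In outline, we join each needy orbit to other orbits through its rich triangles. We show that the resulting components are small, and that almost all of them satisfy $28B\leq11I$. Comparing this with~\eqref{eq:convex} gives the bound $11/21$. Throughout this section $k\geq4$ is fixed and $\HH$ has no $(k+3,k)$-configuration, so $k$ is not attained. Implicit constants may depend on $k$.

Let $\tau$ be a rich triangle in a regular orbit, which we call the \emph{tail} of $\tau$. Take an edge $f$ through an outer pair, and let $w$ be the third outer vertex. The \emph{head} of $\tau$ is the orbit of $(f,w)$. It does not depend on the choice of $f$, because the flags given by two choices belong to a common bow-tie. The closure of the head is $\cl(O(\tau))\subseteq\cl(\tau)$, so the head is regular.

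A \emph{seed} is a strong triangle in a needy orbit. The set of \emph{arcs} is the smallest set of triangles that contains all seeds and, with each triangle, all rich triangles of its head. The arcs make the set of all orbits into a directed multigraph. Every arc is the last arc of a directed path whose first arc is a seed. By a \emph{component} we mean a connected component of this multigraph, with directions ignored. For a set $\YY$ of orbits, let $P(\YY)$ be the closure of the union of their flags.

\begin{lemma}\label{lem:build}
If $\YY$ is connected, then $P(\YY)$ can be built from any flag of $\YY$ so that every long step adds an arc with tail in $\YY$.
\end{lemma}

\begin{proof}
Make short steps whenever possible. Suppose that the current subgraph $F$ is closed and contains some, but not all, orbits of $\YY$. Then some arc $\tau$ joins an orbit of $\YY$ inside $F$ to one that is not inside $F$. The former must be the head. By $(*)$, $F$ contains no inner vertex of $\tau$, so adding $\tau$ is a long step.
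\end{proof}

The next lemma shows that long steps do not make us skip any number of edges.

\begin{lemma}\label{lem:root}
Every component $\XX$ contains a flag $(e,v)$, called its \emph{root}, with the following property. If a subgraph $Z$ with $\df(Z)\leq2$ contains $e$ but not $v$, then all integers between $e(Z)$ and $e(Z\cup P(\XX))$ are attained.
\end{lemma}

\begin{proof}
Start with $\YY$ consisting of a single orbit of $\XX$, and enlarge it to $\XX$ by two operations. The first adds the head of an arc with tail in $\YY$, and does not change $P(\YY)$. The second takes an arc with head in $\YY$, together with a directed path that starts with a seed $\tau$ and ends with this arc, and adds all orbits on the path. It replaces $P(\YY)$ by $\cl(P(\YY)\cup\tau)$.

If $P(\YY)$ never changes, then $P(\XX)$ arises from a flag of $\XX$ by short steps, and this flag is a root. Otherwise consider the last change. It gives a connected set $\YY$ and a seed $\tau$ of $\XX$ such that
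\[
P(\XX)=\cl(P(\YY)\cup\tau),\qquad \tau\not\subseteq P(\YY),
\]
and such that $R=\cl(O(\tau))$ contains a flag $\pi$ of $\YY$. We show that the flag $(e,v)=(e_x,x)$ of $\tau$ is a root.

The subgraph $K=\tau\cup R$ arises from $(e,v)$ by short steps. As $\tau$ is strong, two more short steps are possible, adding edges $g_1$ and $g_2$. Since $R$ is closed, $g_1$ contains an inner vertex of $\tau$, and $g_2$ contains an inner vertex of $\tau$ or the new vertex of $g_1$. Let $\pi=P_0,P_1,\dots,P_r=P(\YY)$ be a sequence of steps given by Lemma~\ref{lem:build}, and put
\[
F_j=K\cup P_j,\qquad F_j^+=F_j+g_1+g_2.
\]
These subgraphs are built from $(e,v)$, by $(*)$. Short steps lead from $Z+v$ to $Z\cup F_0$, and from each of $Z\cup F_r$ and $Z\cup F_r^+$ to $Z\cup P(\XX)$. It remains to deal with the sequence $Z\cup F_j$. Its terms have deficiency at most $3$, and consecutive terms differ by at most three edges.

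As long as neither $g_1$ nor $g_2$ lies in $Z\cup F_j$, adding them shows that $e(Z\cup F_j)+1$ and $e(Z\cup F_j)+2$ are attained. Let $j$ be the first index, if there is one, at which this fails. We claim that
\begin{equation}\label{eq:drop}
\df(Z\cup F_j^+)\leq2.
\end{equation}
This suffices. Indeed, we pass to $Z\cup F_j^+$ by short steps and continue along the sequence $Z\cup F_i^+$ with $i\geq j$, where Lemma~\ref{lem:basic}(ii) fills all gaps.

If $g_1$ or $g_2$ lies in $Z$, then~\eqref{eq:drop} follows from Lemma~\ref{lem:basic}(iii). So suppose that one of them lies in $P_j$. By the same lemma, it is enough to show that $\df(F_j^+)\leq2$. If $P_j$ contains no inner vertex of $\tau$, then it contains $g_2$ and the new vertex of $g_1$, but not $g_1$. Adding $g_1$ to $F_j$ then lowers the deficiency.

Otherwise let $i\leq j$ be minimal such that $P_i$ contains an inner vertex $u$ of $\tau$. By Lemma~\ref{lem:inner}, $i\geq1$. We show that $\df(F_i)<\df(F_{i-1})$. If step $i$ is short, its edge has exactly one inner vertex of $\tau$. It is therefore not in $K$, while all its vertices are in $F_{i-1}$. If step $i$ adds a triangle $\rho$, then by $(*)$ the deficiency drops unless $\rho\subseteq K$. In that case the two edges of $\rho$ at $u$ are those of $\tau$. The other two inner vertices of $\tau$ then lie in $\rho$, and by the choice of $i$ they are not in $O(\rho)$. So $\rho=\tau$, contrary to $\tau\not\subseteq P(\YY)$.
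\end{proof}

Call a component $\XX$ \emph{degenerate} if $\df(P(\XX))\leq2$.

\begin{lemma}\label{lem:small}
Every component $\XX$ has $e(P(\XX))<k$, and hence at most $k^2$ flags. There are $O(n^2)$ degenerate components.
\end{lemma}

\begin{proof}
For the first assertion, apply Lemma~\ref{lem:root} with $Z=e$. For the second, fix one root in each component. Given an edge $e$, start with $Z=e$. While some degenerate component $\XX$ has root $(e,v)$ with $v\notin V(Z)$, replace $Z$ by $Z\cup P(\XX)$. Throughout, $\df(Z)\leq2$ by Lemma~\ref{lem:basic}(iii), and $e(Z)<k$ by Lemma~\ref{lem:root}. Hence $|V(Z)|\leq k+1$, and at most $k+1$ degenerate components have a root with edge $e$.
\end{proof}

\begin{lemma}\label{lem:forest}
A non-degenerate component $\XX$ with $A$ arcs satisfies $\chi(\XX)\geq A+1$.
\end{lemma}

\begin{proof}
Build $P(\XX)$ as in Lemma~\ref{lem:build}. This subgraph is tight, and every short step adds a vertex. Say that an arc of $\XX$ is \emph{present} in the current subgraph $F$ if $F$ contains it and an edge through one of its outer pairs. At the start $\chi(\XX)=1$ and no arc is present. At the end all arcs are present. We show that each step increases $\chi(\XX)$ by at least the number of arcs that become present.

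\smallskip
\emph{A short step} adds $g=\{x,y,z\}$, with $z$ new. By Lemma~\ref{lem:ear}, it suffices to assign distinct new free flags of $\XX$ to the arcs $\sigma$ that become present.

Suppose first that $g\in\sigma$. Then $\sigma$ has inner vertices $x,y,u$ and outer triple $\{z,w,w'\}$, where $ww'$ lies in an edge $f$ of $F$. By linearity $f$ is disjoint from $g$. So $(f,z)$ is free, and it lies in the head of $\sigma$. Suppose that a second arc, with inner vertices $x,y,u'$, gives the same edge $f$. By linearity, the edges through $xu,yu,xu',yu'$ and $f$ are distinct. These five edges lie in the $7$-set $\{x,y,u,u'\}\cup f$, contradicting tightness.

Suppose next that $g\notin\sigma$. Then $O(\sigma)=\{x,y,w\}$, and no pair of this triple is covered in $F$. So $(g,w)$ is free, and it lies in the head of $\sigma$. Suppose that a second triangle $\sigma'$ of $F$ has the same outer triple. If $\sigma$ and $\sigma'$ shared an edge, they would form five edges on seven vertices. So by tightness they form six edges on nine vertices, all of degree $2$, and $\sigma,\sigma'$ are the only triangles among these edges. Consider the last step that added one of the six edges. Its new vertices have degree $1$ after a short step and degree $2$ after a long step. Hence it was long, and it added $\sigma$ or $\sigma'$. But then a pair of $O(\sigma)$ is covered in $F$, a contradiction.

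\smallskip
\emph{A long step} adds an arc $\tau$. Its own nine flags, three bow-ties and one triangle contribute $1$ to $\chi(\XX)$, which accounts for $\tau$. The other new objects split into the following disjoint groups.
\begin{enumerate}[(a)]
\item An edge of $F$ with two vertices in $O(\tau)$ gives five further flags, two bow-ties and one triangle. They contribute $0$.
\item An edge of $F$ with one vertex in $O(\tau)$ gives one bow-tie and its four flags. They contribute $1$ if they belong to $\XX$.
\item A new free flag contributes $1$ if it belongs to $\XX$.
\end{enumerate}
By $(**)$, the only other arcs that can become present are $\tau_x,\tau_y,\tau_z$. If $\tau_x=\{e_y,e_z,\{y',z',u\}\}$ is an arc, then $(e_x,u)$ lies in its head. By linearity, no edge contains $u$, $x'$ and a second vertex of $O(\tau)$. So $(e_x,u)$ lies in a group of type (b) or (c), which contributes $1$. The groups obtained from $\tau_x,\tau_y,\tau_z$ are distinct, since they involve different edges of $\tau$.
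\end{proof}

\begin{prop}\label{prop:ineq}
Every non-degenerate component satisfies
\[
11I\geq28B\qquad\text{and}\qquad k^3(I-2B-T)+(2B-3T)\geq1.
\]
\end{prop}

\begin{proof}
All orbits of the component $\XX$ are regular. We use the identities
\[
11I-28B=11\chi+5\psi-T-5S,\qquad I-2B-T=\chi+\psi-S.
\]
Since $3T\leq3\binom k3<k^3-1$, the second inequality holds whenever $I-2B-T\geq1$.

Suppose that $\XX$ has $A\geq1$ arcs. Let $Q$ be one of its orbits, and let $a$ be the number of arcs with tail $Q$. Either $Q$ is the head of an arc, and then all its rich triangles are arcs, or $Q$ is needy. In both cases Lemmas~\ref{lem:rich} and~\ref{lem:strong} show that $Q$ satisfies $T+5S\leq8+8a$ and $S\leq1+a$. By Lemma~\ref{lem:ear}, $Q$ therefore satisfies
\[
3\chi+5\psi-T-5S\geq-8a\qquad\text{and}\qquad\psi-S\geq-a.
\]
(If $Q$ has no bow-tie, then $T=S=\psi=0$.) Summing over $Q$ and applying Lemma~\ref{lem:forest}, we find that $\XX$ satisfies
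\[
11I-28B\geq8(\chi-A)>0\qquad\text{and}\qquad I-2B-T\geq\chi-A\geq1.
\]

Suppose now that $\XX$ is a single orbit with no arcs. It is not needy, as a needy orbit contains a seed by Lemmas~\ref{lem:rich} and~\ref{lem:strong}. So $T+5S\leq16$. As a sail contains three triangles, $S\leq2$. Lemma~\ref{lem:ear} now gives $11I\geq28B$, and it gives $I-2B-T\geq1$ if $S\leq1$. If $S=2$, then $I-2B-T\geq0$ and $2B-3T=T+2\psi-2S\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\dlin(\HH)\geq11/21+\eps$ and that $\HH$ has no $(k+3,k)$-configuration. By Lemma~\ref{lem:small} and Proposition~\ref{prop:ineq}, the whole of $\HH$ satisfies $28B\leq11I+O(n^2)$. By~\eqref{eq:convex}, $28B\geq(11+21\eps)I-O(n^2)$. As $I=\Omega(n^3)$, this is impossible for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}(i)]
Suppose that neither colour class contains a $(k+3,k)$-configuration, and let $I,B,T$ denote the sums of the counts over the two classes. Then $I=n^3/6+O(n^2)$. By Lemma~\ref{lem:small} there are $\Omega(n^3)$ non-degenerate components, so Proposition~\ref{prop:ineq} gives
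\begin{equation}\label{eq:strict}
k^3(I-2B-T)+(2B-3T)=\Omega(n^3).
\end{equation}
The underlying graphs form a $2$-colouring of $K_n$ with $4B+O(n^2)$ monochromatic two-edge paths and $T+O(n^2)$ monochromatic graph triangles. As in Goodman's theorem~\cite{Go}, a vertex triple spans three such paths if it is monochromatic, and one otherwise. Hence $4B=I+2T+O(n^2)$. Both brackets in~\eqref{eq:strict} therefore equal $\frac32I-4B+O(n^2)$. By convexity, $B\geq n^3/16-O(n^2)=\frac38I-O(n^2)$. So the left-hand side of~\eqref{eq:strict} is at most $O(n^2)$, a contradiction for large $n$.
\end{proof}

\section{Proof of Theorems~\ref{thm:four} and~\ref{thm:ramsey}(ii)}
\label{sec:four}

The \emph{cross pairs} of a bow-tie $\{a,x,x'\},\{a,y,y'\}$ are $xy,xy',x'y,x'y'$. The numbers of covered cross pairs of all bow-ties add up to $3T$. A bow-tie is \emph{heavy} if at least two of its cross pairs are covered, and \emph{crossed} if two disjoint ones are.

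A bow-tie together with the edges through two of its cross pairs is a $(7,4)$-configuration, and every $(7,4)$-configuration arises in this way. Indeed, if it has a vertex of degree $3$, then it is a sail. Otherwise its maximum degree is $2$, and at least five of its six pairs of edges intersect.

We use graph limits, see~\cite[Chapters 9--11]{Lo}. View the vertices of an $n$-vertex graph as intervals of length $1/n$ partitioning $[0,1]$. By a theorem of Lov\'asz and Szegedy, every sequence of graphs with orders tending to infinity has a subsequence that, after relabelling, converges in the cut norm to a symmetric measurable function $W\colon[0,1]^2\to[0,1]$. Subgraph densities then converge as well. For the underlying graphs $U_n$ of linear $3$-graphs $\HH_n$, this gives
\begin{gather*}
\delta:=\int W=\lim\dlin(\HH_n),\qquad t_2:=\int W(x,v)W(y,v)=\lim\frac{8B}{n^3},\\
t_3:=\int W(x,y)W(x,v)W(y,v)=\lim\frac{6T}{n^3}.
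\end{gather*}
The next lemma is in the spirit of the induced matching argument of~\cite{RS}.

\begin{lemma}\label{lem:half}
If $\HH_n$ has $o(n^3)$ crossed bow-ties, then $W\leq1/2$ almost everywhere.
\end{lemma}

\begin{proof}
Write $\mu$ for Lebesgue measure. Fix $\eta>0$ and an integer $q$. Let $W_q$ be obtained by averaging $W$ over the cells of the $q\times q$ grid, so that $\eps_q=\|W-W_q\|_1\to0$ as $q\to\infty$. For one of the $q$ grid intervals $X$, put
\[
Y=\{u: W_q>1/2+\eta\text{ on }X\times\{u\}\},\qquad \eps_X=q\int_{X\times[0,1]}|W-W_q|.
\]
Up to $O(q)$ vertices, which we may ignore, $X$ and $Y$ are sets of vertices. For a vertex $a$, consider the edges $\{a,x,x'\}$ with $x\in X$ and $x'\in Y$. Let $X_a$ and $Y_a$ be the sets of these $x$ and $x'$, and let $m_a=\mu(X_a)=\mu(Y_a)$.

For $x,y\in X_a$ in different edges through $a$, at most one of $xy'$ and $yx'$ is covered, unless these two edges form a crossed bow-tie. Averaging over $a$, we get
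\[
\mathbb E_a\int_{X_a\times Y_a}U_n\leq\tfrac12\,\mathbb E_a m_a^2+o(1).
\]
On the other hand, convergence in the cut norm gives, uniformly in $a$,
\[
\int_{X_a\times Y_a}U_n\geq(\tfrac12+\eta)m_a^2-\int_{X\times Y_a}|W-W_q|-o(1).
\]
A vertex lies in $Y_a$ for at most $n/q$ choices of $a$. Hence $\eta\,\mathbb E_a m_a^2\leq\eps_X/q^2+o(1)$. Also,
\[
\mathbb E_a m_a=\int_{X\times Y}U_n+o(1)\geq\frac{\mu(Y)}{2q}-o(1).
\]
By the Cauchy--Schwarz inequality, $\mu(Y)^2\leq4\eps_X/\eta$. Averaging over $X$ shows that $W_q>1/2+\eta$ on a set of measure at most $2\sqrt{\eps_q/\eta}$. Now let $q\to\infty$, and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}(i)]
It suffices to show that $\delta\leq1/3$ for every convergent sequence $\HH_n$ with $o(n^3)$ $(7,4)$-configurations. Such a sequence has $o(n^3)$ heavy bow-ties. Hence $3T\leq B+o(n^3)$, that is, $t_3\leq t_2/4$. By Lemma~\ref{lem:half}, the function $V=1-2W$ is non-negative. Since $t_2\geq\delta^2$,
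\begin{equation}\label{eq:third}
0\leq\int W(x,y)V(x,v)V(y,v)=\delta-4t_2+4t_3\leq\delta-3t_2\leq\delta-3\delta^2.
\end{equation}
Thus $\delta\leq1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}(ii)]
Take a sequence of counterexamples in which each of the three colour classes converges, under its own labelling. By~\eqref{eq:third}, each has $\delta=1/3$, so equality holds throughout~\eqref{eq:third}.

Fix a colour, and let $N_v=\{x:V(x,v)>0\}$. For almost every $v$, the function $W$ vanishes almost everywhere on $N_v\times N_v$. As $t_2=\delta^2$, we have $\int V(x,v)\,dv=1/3$ for almost every $x$. So four random sets $N_v$ miss a set of expected measure at most $(2/3)^4<1/4$.

Thus, for each colour, there are four vertex sets that cover all but $n/4$ vertices and each contain $o(n^2)$ pairs covered in that colour. We can choose one set for each colour so that the three have at least $n/256$ vertices in common. Their intersection contains $o(n^2)$ covered pairs, which is impossible in a Steiner triple system.
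\end{proof}

Lemma~\ref{lem:half} also improves the bound $1/2$ of~\cite{GS} for $k=5$.

\begin{prop}\label{prop:five}
There is $c>0$ such that every sufficiently large linear $3$-graph $\HH$ with $\dlin(\HH)\geq1/2-c$ contains an $(8,5)$-configuration.
\end{prop}

\begin{proof}
Otherwise there is a convergent sequence of linear $3$-graphs with no $(8,5)$-configuration and with $\delta\geq1/2$. By Lemma~\ref{lem:small}, the closure of every orbit has at most four edges, and all but $O(n^2)$ orbits are regular. A regular orbit thus has $T\leq3$ and $S\leq1$. By Lemma~\ref{lem:ear} it satisfies $3I-8B=3\chi+\psi-T-S\geq0$, with equality only if its closure is a sail. In that case $(I,B,T)=(16,6,3)$ and no bow-tie is crossed.

By~\eqref{eq:convex}, all but $o(n^3)$ orbits are of this kind. So $T=B/2+o(n^3)$, that is, $t_3=3t_2/8$. But Lemma~\ref{lem:half} and $\delta\geq1/2$ force $W=1/2$ almost everywhere, and then $t_3=t_2/2>0$.
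\end{proof}

It remains to give the construction. The idea is to let every vertex act on the other two parts as an almost skew-symmetric matrix, so that two disjoint cross pairs are rarely both covered.

\begin{proof}[Proof of Theorem~\ref{thm:four}(ii)]
Let $r$ be a large odd integer and $\Omega=\{-1,1\}^r$. For odd $s\leq r$, let $\JJ_s$ be the set of signed permutation matrices $J$ such that $J+J^{\mathsf T}=2\Pi$ for a coordinate projection $\Pi$ of rank $s$. This set is non-empty because $r-s$ is even. For $J\in\JJ_s$ and $p\in\Omega$ we have $\langle p,Jp\rangle=s$.

The group of signed permutation matrices preserves $\JJ_s$ under conjugation, and it acts transitively on the pairs $(p,q)\in\Omega^2$ with $\langle p,q\rangle=s$. Repeating each $\JJ_s$ a suitable number of times, we obtain a multiset $\JJ$ and an integer $\lambda$ such that
\[
|\{J\in\JJ:Jp=q\}|=\begin{cases}\lambda&\text{if }\langle p,q\rangle>0,\\0&\text{otherwise.}\end{cases}
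\]
In particular, for a uniformly random $J\in\JJ$, the rank $s$ is distributed as the absolute value of a sum of $r$ independent signs. So $\mathbb Es\leq\sqrt r$.

Choose $J\in\JJ$ and $p,p'\in\Omega$ uniformly and independently. Put $u=\langle p,Jp'\rangle$ and $u'=\langle p',Jp\rangle$. Then $u+u'=2w$, where $w=\langle p,\Pi p'\rangle$ satisfies $\mathbb Ew^2=\mathbb Es\leq\sqrt r$. The variable $u$ is a sum of $r$ independent signs, so it takes each value with probability $O(r^{-1/2})$. Hence
\begin{equation}\label{eq:skew}
\mathbb P(u>0,\ u'>0)\leq\mathbb P(w\geq r^{1/3})+\mathbb P(0<u<2r^{1/3})=O(r^{-1/6}).
\end{equation}

Let $\Theta=\JJ\times\Omega\times\Omega$, and take indices modulo $3$. Call $\theta=(\theta_0,\theta_1,\theta_2)\in\Theta^3$, with $\theta_i=(J_i,p_i,q_i)$, \emph{admissible} if $J_ip_{i+1}=q_{i+2}$ for all $i$. Given $\theta_{i+1}$ and $\theta_{i+2}$, two of these equations determine $p_i$ and $q_i$. So there are $\lambda$ admissible completions if $\langle p_{i+1},q_{i+2}\rangle>0$, and none otherwise. Label these completions bijectively by $\mathbb Z_\lambda$, and write $\ell_i(\theta)$ for the label of $\theta$.

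Let $V_0,V_1,V_2$ be disjoint copies of $\Theta\times\mathbb Z_\lambda^2\times\mathbb Z_N$. Three vertices $v_i=(\theta_i,a_i,b_i,c_i)\in V_i$ form an edge if $\theta$ is admissible and
\[
a_{i+1}+b_{i+2}=\ell_i(\theta)\ \text{ for all }i,\qquad c_0+c_1+c_2=0.
\]
A pair $v_{i+1}v_{i+2}$ lies in exactly one edge if $\langle p_{i+1},q_{i+2}\rangle>0$, and in none otherwise. Indeed, it determines $\ell_i(\theta)$, hence $\theta_i$, and then $a_i,b_i,c_i$. So the $3$-graph is linear, and exactly half of the pairs between any two parts are covered. Choosing $N$ suitably and adding $O_r(1)$ isolated vertices, we get $n$ vertices and linear density $1/3-o(1)$.

Fix $v_i$. The admissible triples containing $\theta_i$ are parametrized by arbitrary $p_{i+1},J_{i+1},J_{i+2}$, and each gives $\lambda N$ edges through $v_i$. So in a uniformly random edge through $v_i$, the vector $p_{i+1}$ is uniform in $\Omega$. Two edges $\{v_i,v_{i+1},v_{i+2}\}$ and $\{v_i,v'_{i+1},v'_{i+2}\}$ form a heavy bow-tie only if both $v_{i+1}v'_{i+2}$ and $v'_{i+1}v_{i+2}$ are covered. This means that
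\[
\langle p_{i+1},J_ip'_{i+1}\rangle>0\qquad\text{and}\qquad\langle p'_{i+1},J_ip_{i+1}\rangle>0.
\]
Averaging over $v_i$ and using~\eqref{eq:skew}, we find $O(r^{-1/6})n^3$ heavy bow-ties, and hence $O(r^{-1/6})n^3$ $(7,4)$-configurations. The implicit constant is absolute, so it suffices to take $r$ large in terms of $\gamma$.
\end{proof}

\section{Concluding remarks}

Conjecture~\ref{conj:bes} remains open for every $k\geq4$. For $k\geq6$ we have also not reached the density $1/2$ singled out in~\cite{SaT}, although Theorem~\ref{thm:ramsey}(i) gives its Ramsey consequence. A closed sail has $8B=3I$, so a comparison of $B$ and $I$ in each component cannot by itself go below $1/2$. It would be interesting to close the gap between $1/2$ and $11/21$.

The $3$-graphs in Theorem~\ref{thm:four}(ii) do contain $(7,4)$-configurations, so they do not disprove the conjecture. They show, however, that no proof of the case $k=4$ below density $1/3$ can produce $\Omega(n^3)$ configurations, as the removal lemma does for $k=3$. A natural next question is whether some density below $1/3$ still forces a single $(7,4)$-configuration.

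\end{document}
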